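# Sharp thresholds and profiles for the localization of eigenvectors of noisy banded Toeplitz matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a banded $N\times N$ Toeplitz matrix perturbed by $\delta Q$, where $Q$ has independent centered entries of bounded variance. If $N\delta\sqrt{\log N}\to0$, then with high probability every eigenvector whose eigenvalue avoids the singular points of the symbol curve is localized. No higher moments and no anti-concentration are needed. For nondegenerate noise, typical eigenvectors are localized as soon as $N\delta\to0$. We find their entrywise profile and show that their localization length is asymptotic to $N/\log(1/N\delta)$. Both thresholds are sharp. This strengthens a theorem of Basak, Vogel and Zeitouni for $\delta=N^{-\gamma}$, $\gamma>1$, covers the endpoint $\gamma=1$, and answers their questions on sup-norms and multifractality.

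## 1. Introduction and statement of results

### 1.1. The setting

A very small random perturbation moves the eigenvalues of a non-Hermitian banded Toeplitz matrix by a macroscopic distance. Almost all of them end up near the curve traced by the symbol [DH, BPZ, SV], and the remaining outliers are described in [BZ, BCC].

The eigenvectors were first analyzed by Basak, Vogel and Zeitouni [BVZ, Theorem 1.6]. They take noise of size $N^{-\gamma}$ with $\gamma>1$, with bounded moments of all orders and small ball probabilities $O(r^{1+c})$. They show that an eigenvector whose eigenvalue lies at distance of order $\log N/N$ from the regular part of the curve is, up to $o(1)$ in $\ell^2$, localized at scale $N/\log N$. Basak [Ba] later proved complete localization of the outlier eigenvectors of the noisy Jordan block.

Several questions are left open in [BVZ, Section 1.4]. One is the range $1/2<\gamma\le1$. Another is whether bulk eigenvectors have sup-norm of order $\sqrt{\log N/N}$ for every $\gamma>1$ and every symbol, which is shown there for the Jordan block and $\gamma>3/2$. A third is the prediction that an eigenvalue at distance $N^{\nu-1}$ from the curve has an eigenvector with $\ell^q$ norm of order $N^{(\nu-1)(1/2-1/q)}$.

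*We show that localization persists up to noise of size $1/N$ for typical eigenvectors, and up to $1/(N\sqrt{\log N})$ for all eigenvectors simultaneously. Both sizes are optimal, and two moments suffice.*

### 1.2. The results

Let $p(\zeta)=\sum_j a_j\zeta^{-j}$ be a nonconstant Laurent polynomial, and let $P_N=(a_{x-y})_{0\le x,y<N}$. For $\delta=\delta_N\ge0$ put
$$P^\delta=P_N+\delta Q,\qquad \sigma=N\delta,\qquad \tau=\sigma\sqrt{\log N}.$$

**Assumption 1.1.** The entries of $Q$ are independent and centered, and $\mathbb E|Q_{xy}|^2\le1$.

**Assumption 1.2.** There is $c_Q>0$ such that $\mathbb E|Q_{xy}|\ge c_Q$ for all $x,y,N$.

After a constant rescaling of $Q$, both follow from the hypotheses of [BVZ]. They also hold for every nonzero centered i.i.d. law of finite variance, such as random signs.

Let $g=\gcd\{j\neq0:a_j\ne0\}$, write $p(\zeta)=\tilde p(\zeta^g)$, and set $\Gamma=p(S^1)$. The set $\mathcal B$ of *bad points* consists of those $z$ for which $\tilde p-z$ has at least two zeros on $S^1$, counted with multiplicity. These are the self-intersections and cusps of $\Gamma$. We write $\mathcal B^\varepsilon$ for the open $\varepsilon$-neighborhood of $\mathcal B$.

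**Assumption 1.3.** The set $\mathcal B$ is finite.

This is the condition on the symbol used in [BVZ]. Assumptions 1.1 and 1.3 are in force throughout.

For $z\notin\Gamma$, let $d=d(z)\in g\mathbb Z$ be the winding number of $p(S^1)$ around $z$. It jumps by $g$ across a point of $\Gamma\setminus\mathcal B$, and we assign to such a point the adjacent value of larger modulus. Reversing the coordinates replaces $p(\zeta)$ by $p(1/\zeta)$ and $d$ by $-d$. *We therefore write all statements for $d\ge0$. For $d<0$ they hold after this reversal.*

When $d\ge0$ we have the factorization
$$p(\zeta)-z=\mathsf c\,\zeta^dA(1/\zeta)B(\zeta),\qquad A(t)=\prod_{|\zeta_j|\le1}(1-\zeta_jt),\quad B(t)=\prod_{|\zeta_j|>1}(1-t/\zeta_j),\tag{1.1}$$
where the $\zeta_j$ are the nonzero roots of $p-z$. We identify a power series with its sequence of coefficients and define
$$\mathcal K(z)=\{h/A:\ h\text{ a polynomial of degree}<d\}.$$
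For $z\notin\Gamma$, this is the kernel of the half-line Toeplitz operator with symbol $p-z$. Its slowest decay rate and the corresponding length are
$$\kappa=\min\Big\{c_0,\ \min_{|\zeta_j|\le1}\log\frac1{|\zeta_j|}\Big\},\qquad \ell=\min\{N,1/\kappa\}.$$
Here $c_0=c_0(p,\varepsilon)$ is a small constant fixed in Section 2.1.

Our first result concerns all eigenvectors at once.

**Theorem 1.4.** *Fix $\varepsilon>0$. There are $c,C>0$ such that for $N\ge C$, $\delta\ge0$ and $e^{-cN}\le\eta\le c$, the following holds with probability at least $1-C\tau/\eta$. Every eigenvalue $z\notin\mathcal B^\varepsilon$ of $P^\delta$ has $d(z)\ne0$, and each of its unit eigenvectors $v$ has these properties.*

1. *For $0\le x<N$, we have $\|v\|_{\ell^2([x,N))}\le C\eta^{x/N}$.*
2. *There is $u\in\mathcal K(z)$ with $\|v-u\|_q\le C\eta\,\ell^{1/q-1/2}$ for all $2\le q\le\infty$.*
3. *If $d(z)=g$, then $\ell\le N/\log(1/C\eta)$ and $\|v\|_q\asymp\ell^{1/q-1/2}$ for all $2\le q\le\infty$.*

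For $\delta=N^{-\gamma}$ with $\gamma>1$, take $\eta=N^{1-\gamma}\log N$. Then with probability tending to one,
$$\|v\|_{\ell^2([x,N))}\le C\exp\Big(-(\gamma-1-o(1))\frac{x\log N}N\Big).$$
This bound is on $v$ itself, and it holds at every distance from $\Gamma$. The next theorem shows that the constant $\gamma-1$ is optimal.

If $\mathcal B=\emptyset$, as for the Jordan block, then $\Gamma$ is a Jordan curve, and inside it $|d|=g$ and $\kappa\asymp\operatorname{dist}(z,\Gamma)$. So when $\tau\to0$, with probability tending to one *every* eigenpair satisfies
$$\|v\|_q\asymp\operatorname{dist}(z,\Gamma)^{1/2-1/q},\qquad2\le q\le\infty.\tag{1.2}$$
This is the multifractal law predicted in [BVZ].

We say that a property holds for *typical eigenpairs* if, for each fixed $\varepsilon$, the expected number of eigenvalues outside $\mathcal B^\varepsilon$ with a unit eigenvector violating it is $o(N)$. Eigenvalues are counted with algebraic multiplicity. In the next two theorems, the expected proportion of eigenvalues in $\mathcal B^\varepsilon$ vanishes as $N\to\infty$ and then $\varepsilon\to0$ (Lemma 5.2). Let $\omega=\omega_N\to\infty$ arbitrarily slowly.

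**Theorem 1.5.** *Let Assumption 1.2 hold. Suppose that $\sigma\to0$ and $\log(1/\delta)=o(N)$, and put $L=\log(1/\sigma)$. Typical eigenpairs $(z,v)$ satisfy, uniformly in $0\le x<N$,*
$$v(x)=b(x)+\sqrt{2L/N}\;\beta(x)\,\zeta^x+O\big(\omega\sigma N^{-1/2}\big),\tag{1.3}$$
*where*

- *$p(\zeta)=z$ and $|\zeta|=e^{-(1+o(1))L/N}$;*
- *$\beta$ is $g$-periodic and $1/\omega\le\|\beta\|_\infty\le C$;*
- *$|b(x)|\le Ce^{-cx}$.*

*Moreover, $\|v\|_\infty\asymp\sqrt{L/N}$ if $d(z)=g$, and $\|v\|_\infty\ge1/\omega$ if $d(z)>g$.*

This answers the sup-norm question of [BVZ] for all $\gamma>1$. The order $\sqrt{\log N/N}$ is correct when $|d|=g$. When $|d|>g$, for example on the inner loop of $p=\zeta+\zeta^2$, the sup-norm is of order one.

The condition $\sigma\to0$ cannot be relaxed. The following result includes the case $\gamma=1$.

**Theorem 1.6.** *Let Assumption 1.2 hold and suppose that $\sigma\asymp1$. Typical eigenpairs satisfy $v=b+y$ with*
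$$|b(x)|\le Ce^{-cx},\qquad\|y\|_\infty\le\omega N^{-1/2},\qquad\|y\|\ge1/\omega.$$
*If $d(z)=g$, then $b=0$.*

Hence, in the range $e^{-o(N)}\le\delta\le C/N$, typical eigenvectors carry mass $1-o(1)$ on $o(N)$ sites if and only if $N\delta\to0$.

The last result shows that the condition $\tau\to0$ in Theorem 1.4 is also optimal. It further gives the law of the mass of the slowly decaying term in (1.3), and shows that (1.2) fails when $|d|>g$.

**Proposition 1.7.** *Let $Q$ have i.i.d. standard complex Gaussian entries, and let $g=1$.*

*(a) Let $p(\zeta)=\zeta$, and let $\tau>0$ be independent of $N$. With probability at least $1-C\tau-o(1)$, some unit eigenvector has $\|v\|_\infty\le C_\tau N^{-1/2}$. The constant $C$ is absolute.*

*(b) In the setting of Theorem 1.5, let $m(v)=\sum_{x\ge\sqrt{N/L}}|v(x)|^2$. Let $\mathsf m_d$ have law $\mathrm{Beta}(1,d-1)$, with $\mathsf m_1=1$. Then for continuous $\varphi$,*
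$$\frac1N\,\mathbb E\sum_{(z,v)}\varphi(m(v))\longrightarrow\frac1{2\pi}\int_0^{2\pi}\mathbb E\,\varphi\big(\mathsf m_{|d(p(e^{i\vartheta}))|}\big)\,d\vartheta .$$

*(c) Suppose that $|d|\ge2$ somewhere. Let $\delta=N^{-\gamma}$ with $\gamma>1$, and let $0<\nu<1$. With probability bounded away from zero, some eigenvalue at distance $\asymp N^{\nu-1}$ from $\Gamma$ has a unit eigenvector with $\|v\|_\infty\ge c$.*

### 1.3. Connection to earlier methods

Like [SV, BVZ], we use a Grushin problem; see [SZ] for the general method. Shifting the symbol to remove its winding number is classical [BG], and the boundary matching in Lemma 2.1 follows [BVZ, Section 8]. The expansion of the determinant by degree in the noise appears in [BPZ, BZ, BVZ]. That such an expansion needs only two moments, when combined with holomorphy, is an idea of [BCG]; see also [BCC].

We apply this expansion to the eigenvector itself, through Cramer's rule. This replaces the Neumann series and the smallest singular value estimates of [BVZ]. We also use Fredholm's classical bound on minors by Hadamard's inequality, decoupling by random subsets [dlPG], and the decoupling argument of [CTV].

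### 1.4. Extensions and limitations

We do not treat $N\delta\to\infty$, or eigenvalues near $\mathcal B$. The second restriction cannot be dropped from Theorem 1.4 in general. Take the figure eight $p=\zeta-\zeta^{-1}+i(\zeta^2-\zeta^{-2})$, with $N$ odd and $\delta=0$. Then $P_N$ is antisymmetric, so its kernel is nontrivial and invariant under reversal. It therefore contains a unit vector with $|v(x)|=|v(N-1-x)|$.

### 1.5. Structure of the paper and notation

Section 2 constructs the Grushin problem, and Section 3 outlines how it is used. Section 4 contains the probabilistic estimates, Section 5 locates the eigenvalues, and Section 6 proves the results above.

Constants $c,C$ depend only on $p$, $\varepsilon$ and, where relevant, $c_Q$ and the bounds on $\sigma$. We take $N$ large. Norms of sequences are taken over $[0,N)$. We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_{2\to\infty}$ for the largest norm of a row, and $s_1\ge s_2\ge\cdots$ for singular values. The reversal matrix of any size is $J$, and $(Su)(x)=u(x-1)$. The symbols $O_P$ and $o_P$ denote bounds in probability. For quantities that depend on an eigenpair, these bounds are uniform over the eigenpairs under consideration.

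## 2. The Grushin problems

Let $\mathcal G$ be the compact set $\{z\notin\mathcal B^\varepsilon:|z|\le\max_{S^1}|p|+1\}$. All estimates in this section are uniform over $z\in\mathcal G$ with $d(z)\ge0$.

### 2.1. A Toeplitz matrix with winding number zero

By compactness and Hurwitz's theorem, we can choose $c_0\in(0,1)$ so that the annulus $|\log|\zeta||\le3c_0$ contains either no root of $p-z$, or exactly $g$ simple roots sharing the same $\zeta^g$. Set
$$\kappa'=\min\Big\{c_0,\ \min_{|\zeta_j|>1}\log|\zeta_j|\Big\},\qquad\lambda=\min\{N,\ 1/\min(\kappa,\kappa')\}\ge\ell .$$
At least one of $\kappa,\kappa'$ equals $c_0$. Both $A$ and $B$ are polynomials in $t^g$ with bounded coefficients, and $|\mathsf c|\asymp1$. Fix an integer $r\ge g$ bounding their degrees.

We call $\kappa<c_0$ the *slow case*. In this case $\lambda=\ell$ and $A=(1-\zeta^gt^g)A_f$, where $\zeta$ is a root with $|\zeta|=e^{-\kappa}$. By Cauchy's estimates, the coefficients of $1/A_f$ and $1/B$ are $O(e^{-2c_0x})$. Hence
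$$(1/A)(x)=\frac{\zeta^x\,\mathbf 1_{g\mid x}}{A_f(1/\zeta)}+O(e^{-2c_0x}),\qquad|A_f(1/\zeta)|\asymp|B(\zeta)|\asymp1.\tag{2.1}$$
When $\kappa=c_0$ we put $A_f=A$. In all cases the coefficients of $1/A$ are $O(e^{-\kappa x})$, and those of $1/B$ are $O(e^{-\kappa'x})$.

Let $\mathsf a(t)=\mathsf cA(t)B(1/t)=t^d(p(1/t)-z)$, and let $T_n$ be the compression of $\mathsf a(S)$ to $[0,n)$.

**Lemma 2.1.** *For $n\ge n_0$ the matrix $T_n$ is invertible, and the following hold.*

*(i) The entries of $T_n^{-1}$ are $O(1)$. Its rows and columns have squared norm $O(\min\{n,1/\min(\kappa,\kappa')\})$, and $s_j(T_n^{-1})\le Cn/j$.*

*(ii) In the slow case,*
$$\|T_n^{-1}f\|_\infty\le C\max_\xi\max_x\Big|\sum_{y\le x}\xi^{-y}f(y)\Big|,$$
*where $\xi$ ranges over the solutions of $\xi^g=(\zeta/|\zeta|)^g$.*

*(iii) Let $u$ vanish on the negative integers, let $f=\mathsf a(S)u|_{[0,n)}$, and let $u_*=\max_{[n,n+r)}|u|$. There are sequences $\phi,\psi$ such that $u-\phi-\psi$ equals $T_n^{-1}f$ on $[0,n)$ and vanishes on $[n,n+r)$. They satisfy $B(S^{-1})\psi=0$ on $(-\infty,n)$ and, on $[0,n+r)$,*
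$$|\phi(x)|\le Cu_*e^{-\kappa'n},\qquad|\psi(x)|\le Cu_*e^{-\kappa'(n-x)}.$$

*(iv) $|\det T_n|\asymp|\mathsf c|^n$.*

*Proof.* Put $I_-=[-r,0)$ and $I_+=[n,n+r)$. Data $\phi_0$ on $I_-$ extend to the right to a solution of $A(S)\phi=0$ on $[0,\infty)$. There $\phi$ is the convolution of $1/A$ with a sequence of size $O(|\phi_0|)$ supported in $[0,r)$, so $|\phi(x)|\le C|\phi_0|e^{-\kappa x}$. Likewise, data $\psi_0$ on $I_+$ extend to the left to a solution of $B(S^{-1})\psi=0$ on $(-\infty,n)$, with $|\psi(x)|\le C|\psi_0|e^{-\kappa'(n-x)}$.

Both sequences are annihilated by $\mathsf a(S)$ on $[0,n)$. The restriction of $\phi+\psi$ to $I_-\cup I_+$ has the form
$$(\phi_0+K_1\psi_0,\ K_2\phi_0+\psi_0),\qquad\|K_1\|\le Ce^{-\kappa'n},\quad\|K_2\|\le Ce^{-\kappa n}.$$
Since $\kappa+\kappa'\ge c_0$, this map has a uniformly bounded inverse for large $n$. So for any sequence $u$ we can make $u-\phi-\psi$ vanish on $I_-\cup I_+$. Then
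$$T_n(u-\phi-\psi)=\mathsf a(S)u\quad\text{on }[0,n).\tag{2.2}$$

Let $H$ be the coefficient sequence of $\mathsf c^{-1}A(t)^{-1}B(1/t)^{-1}$, with the two factors expanded in $t$ and $1/t$ respectively. It is a fundamental solution of $\mathsf a(S)$ on $\mathbb Z$. If $\kappa=\kappa'=c_0$, then $H(x)=O(e^{-c_0|x|})$. In the slow case,
$$H(x)=c'\zeta^x\mathbf 1_{x\ge0,\ g\mid x}+O(e^{-c_0|x|}),\qquad c'=O(1),\tag{2.3}$$
and the mirror image of this holds when $\kappa'<c_0$.

Taking $u=H*f$ in (2.2) proves that $T_n$ is invertible, and gives the bounds on the entries and columns of $T_n^{-1}$. The bounds on the rows follow from $T_n^{\mathsf T}=JT_nJ$. It also gives $\|T_n^{-1}f\|_\infty\le C\sup|H*f|$, and (ii) follows from (2.3) by summation by parts.

The matrix $T_n^{-1}$ has norm $O(n)$ and differs from $(H(x-y))$ by rank at most $2r$. The main term in (2.3) gives the matrix $c'(I-\zeta^gS^g)^{-1}$ on $\mathbb C^n$, and the remainder gives a bounded matrix. Up to rank $g$, the matrix $I-\zeta^gS^g$ is a circulant with eigenvalues $1-\zeta^ge^{2\pi igk/n}$. At most $C(1+ns)$ of these have modulus at most $s$. Interlacing gives $s_j(T_n^{-1})\le Cn/j$.

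If $u$ vanishes on $I_-$, then $\phi_0=-K_1\psi_0$ and $|\psi_0|\le Cu_*$. This proves (iii). Applying (iii) to $u=1/(\mathsf cA)$ gives
$$\det T_{n-1}/\det T_n=T_n^{-1}(0,0)=\mathsf c^{-1}+O(e^{-c_0n}).$$
For a fixed large $n_0$, both $T_{n_0}$ and its inverse are bounded, so $|\det T_{n_0}|\asymp1$. This proves (iv). ∎

### 2.2. The unperturbed problem

Let $n=N+d$. The lower left $N\times N$ block of $T_n$ is $P_N-z$. We may therefore regard $T_n$ as a Grushin problem $\mathbb C^N\oplus\mathbb C^d\to\mathbb C^d\oplus\mathbb C^N$:
$$T_n=\begin{pmatrix}R_+&*\\P_N-z&R_-\end{pmatrix},\qquad T_n^{-1}=\begin{pmatrix}E_+&E\\E_{-+}&E_-\end{pmatrix}.$$

We choose a basis of $\mathcal K(z)$. In the slow case with $d>0$, it consists of the *fast* vectors $t^j/A_f$ for $0\le j<d-g$, and the *slow* vectors $\ell^{-1/2}t^j/A$ for $0\le j<g$. If $\kappa=c_0$, it consists of the vectors $t^j/A$ for $0\le j<d$, all of which are called fast. The subscripts $f$ and $s$ refer to these two groups. We write $u_\alpha$ for the element with coordinates $\alpha=(\alpha_f,\alpha_s)$.

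The sequence $\mathsf a(S)(h/A)=\mathsf cB(S^{-1})h$ vanishes on $[d,\infty)$. We can thus define a $d\times d$ matrix $\Lambda$ by $\mathsf a(S)u_\alpha|_{[0,n)}=(\Lambda\alpha,0)$. On $[0,d)$ the operator $B(S^{-1})$ is unipotent. It follows that $\Lambda$ is bounded, with bounded inverse, once its slow columns are multiplied by $\ell^{1/2}$. Set
$$U=E_+\Lambda,\qquad F=\Lambda^{\mathsf T}JE_-,\qquad Z=\Lambda^{\mathsf T}JE_{-+}\Lambda .$$
From $T_n^{\mathsf T}=JT_nJ$ we get $F=U^{\mathsf T}J$ and $Z=Z^{\mathsf T}$.

**Lemma 2.2.** *(i) For $0\le x<N$,*
$$|(U\alpha)(x)|\le C|\alpha_f|e^{-c_0x}+C|\alpha_s|\ell^{-1/2}e^{-\kappa x},\tag{2.4}$$
$$|(U\alpha-u_\alpha)(x)|\le C|\alpha_f|e^{-c_0N}+C|\alpha_s|\ell^{-1/2}e^{-\kappa N}e^{-c_0(N-x)}.\tag{2.5}$$

*(ii) $\|U\alpha\|\asymp|\alpha|$. If $d=g$, then $\|u_\alpha\|_q\asymp\ell^{1/q-1/2}|\alpha|$ for $2\le q\le\infty$.*

*(iii) The entries of $Z$ with a fast index are $O(e^{-c_0N})$. If $\kappa\le c_0/2$, all singular values of $Z_{ss}$ are $\asymp\ell^{-1}e^{-\kappa N}$.*

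*Proof.* The sequence $u_\alpha$ obeys the bound in (2.4). Lemma 2.1(iii) then gives (2.5), and (2.4) follows.

On $\mathbb C^N$, the operator $A_f(S)$ and its inverse are bounded in every $\ell^q$. This operator sends the fast vectors to coordinate vectors supported in $[0,d)$. It sends the slow vectors to $\ell^{-1/2}t^j/(1-\zeta^gt^g)$. The latter have disjoint supports, and their $\ell^q$ norms are $\asymp\ell^{1/q-1/2}$, even after the first $d$ coordinates are deleted. This proves (ii) for $u_\alpha$. It transfers to $U\alpha$ because (2.5) gives $\|U\alpha-u_\alpha\|=O(N^{-1/2}|\alpha|)$.

By Lemma 2.1(iii), the fast columns of $E_{-+}\Lambda$ are $O(e^{-c_0N})$ and the slow ones are $O(\ell^{-1/2}e^{-\kappa N})$. Together with $Z=Z^{\mathsf T}$, this gives the upper bounds in (iii).

For the lower bound, take $\alpha_f=0$ and $|\alpha_s|=1$. The sequence $\tilde u=u_\alpha-\phi-\psi$ equals $E_{-+}\Lambda\alpha$ on $[N,n)$ and vanishes on $[n,n+r)$. So $|B(S^{-1})\tilde u(x)|\le C|E_{-+}\Lambda\alpha|$ for $n-g\le x<n$. On the other hand, if $j$ is the residue of $x$ modulo $g$, then (2.1) gives
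$$B(S^{-1})\tilde u(x)=\ell^{-1/2}(\alpha_s)_j\,\zeta^{x-j}\frac{B(\zeta)}{A_f(1/\zeta)}+O(e^{-c_0N}).$$
Thus $|E_{-+}\Lambda\alpha|\ge c\ell^{-1/2}e^{-\kappa N}$, and so $|Z\alpha|\ge c\ell^{-1}e^{-\kappa N}$. The fast rows of $Z$ contribute only $O(e^{-c_0N})$. ∎

### 2.3. The perturbed problem

Add $W=\delta Q$ to the block $P_N-z$ of $T_n$, and put
$$D=\det(I+WE),\qquad Y=\operatorname{adj}(I+WE)\,W,\qquad X=Y/D.$$
The perturbed matrix has determinant $D\det T_n$. If $D\ne0$, its inverse is $T_n^{-1}-\binom E{E_-}X(E_+,\ E)$. Hence, for any $v\in\mathbb C^N$, with $f=(P^\delta-z)v$ and $\alpha=\Lambda^{-1}R_+v$,
$$v=(U-EXU)\alpha+(E-EXE)f,\tag{2.6}$$
$$0=(Z-FXU)\alpha+(F-FXE)f.\tag{2.7}$$

For a $d\times d$ matrix $Z'$, define
$$\Psi(Z')=\det\begin{pmatrix}I+WE&WU\\F&Z'\end{pmatrix}=D\det(Z'-FXU)=\det Z'\,\det\big(I+W(E-UZ'^{-1}F)\big).\tag{2.8}$$
The last two expressions are valid when $D\neq0$ and when $Z'$ is invertible, respectively. Jacobi's formula for complementary minors and Lemma 2.1(iv) give
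$$|\det(P^\delta-z)|\asymp|\mathsf c|^N|\det\Lambda|^{-2}|\Psi(Z)|.\tag{2.9}$$
Here $|\det\Lambda|^{-2}\asymp\ell^g$ if there are slow vectors, and $|\det\Lambda|\asymp1$ otherwise.

## 3. Structure of the proofs

For an eigenpair we have $f=0$. Then (2.6) shows that $v$ is close to $U\alpha$ whenever $EXU$ is small. The slow rows of (2.7) force $|\alpha_s|e^{-\kappa N}$ to be small, which is localization. The fast rows relate $\alpha_f$ to $\alpha_s$ through the $d\times d$ matrix
$$G=FQU.$$

The matrix $X$ need not have a second moment. However, it is the ratio of $Y$ and $D$, and both are affine in each entry of $Q$. We estimate these two at a fixed $z$ in Section 4.1. In Section 4.2 we estimate them uniformly in $z$, at the cost of a factor $\sqrt{\log N}$ per degree. Section 4.3 shows that $G$ is nondegenerate.

The statements on typical eigenpairs are proved in small windows along $\Gamma$. Section 5 shows that these windows account for almost all of the $N$ eigenvalues.

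## 4. Decomposition of the determinant

A *$k$-matching* is a set $\pi=\{(i_1,j_1),\dots,(i_k,j_k)\}$ of positions in distinct rows and distinct columns. There are at most $N^{2k}/k!$ of them. Write $W^\pi=\prod_aW_{i_aj_a}$, and for a deterministic matrix $V$ write $V[\pi]=\det(V(j_a,i_b))_{a,b\le k}$. The Cauchy–Binet formula gives
$$\det(I+WV)=\sum_\pi W^\pi V[\pi],\qquad\sum_{|\pi|=k}|V[\pi]|^2=k!\,e_k\big(s_1(V)^2,\dots,s_N(V)^2\big)\le\|V\|_{\rm HS}^{2k},\tag{4.1}$$
where $e_k$ is the elementary symmetric polynomial.

By Assumption 1.1, the monomials $W^\pi$ are orthogonal in $L^2$, and $\mathbb E|W^\pi|^2\le\delta^{2|\pi|}$. Consequently
$$\mathbb E|\det(I+WV)|^2\le\int_0^\infty e^{-t}\prod_j\big(1+t\delta^2s_j(V)^2\big)\,dt.\tag{4.2}$$

Let $D_k$ and $Y_k$ be the parts of $D$ and $Y$ of degree $k$ in $W$, so that $D_0=1$ and $Y_1=W$. For vectors $f,u$ we have $f^{\mathsf T}Yu=\det(I+W(E+uf^{\mathsf T}))-D$. The coefficient of $W^\pi$ in $f^{\mathsf T}Yu$ is therefore
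$$(E+uf^{\mathsf T})[\pi]-E[\pi]=\sum_{a,b\le k}\pm\,u(j_a)f(i_b)\,m_{ab},\tag{4.3}$$
where the $m_{ab}$ are minors of $E$ of order $k-1$.

### 4.1. Moment bounds at a fixed point

Set $\theta=\delta\|E\|_{\rm HS}$. By Lemma 2.1, $\theta\le C\delta\sqrt{N\lambda}$.

**Lemma 4.1.** *Suppose that $\theta\le1/12$, and let $V,V'$ be deterministic matrices of Hilbert–Schmidt norm at most one. Then*
$$\mathbb E|D-1|^2\le C\theta^2,\qquad\mathbb E\|V'YV\|_{\rm HS}^2\le C\delta^2,\qquad\mathbb E\|V'(Y-W)V\|^2_{\rm HS}\le C\theta^2\delta^2.$$
*In the slow case we also have $\mathbb E\|EYV\|_{2\to\infty}^2\le CN\delta^2$.*

*Proof.* The bound on $D$ follows from (4.1). Now apply (4.1) to the two terms on the left of (4.3), after rescaling so that $\|u\|\|f\|=\|E\|_{\rm HS}$. By homogeneity, for unit vectors $u,f$,
$$\delta^{2k}\sum_{|\pi|=k}\big|(E+uf^{\mathsf T})[\pi]-E[\pi]\big|^2\le\big(3^k\delta\theta^{k-1}\big)^2.\tag{4.4}$$
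Summing over $k$, over the rows of $V'$ and over the columns of $V$ gives the next two bounds.

For the last bound, note from (4.3) that row $y$ of $Y_kV$ involves only matchings that use row $y$. Let $\mathcal A$ be an independent, uniformly random set of rows. Let $\chi_y$ be the part of row $y$ of $Y_kV$ that comes from matchings whose set of rows meets $\mathcal A$ exactly in $\{y\}$. Then row $y$ of $Y_kV$ equals $2^k\mathbb E_{\mathcal A}\chi_y$.

Given $\mathcal A$ and the rows of $Q$ outside $\mathcal A$, the vectors $\chi_y$ are independent and centered. For $|\xi|=1$, Doob's inequality and (4.4) give
$$\mathbb E\max_x\Big\|\sum_{y\le x}\xi^{-y}\chi_y\Big\|^2\le4N\big(3^k\delta\theta^{k-1}\big)^2.$$
By Jensen's inequality and Lemma 2.1(ii), the $L^2$ norm of $\|EY_kV\|_{2\to\infty}$ is at most $C6^k\theta^{k-1}\delta\sqrt N$. Now sum over $k$. ∎

### 4.2. Uniform bounds

Define, with the supremum taken over $z\in\mathcal G$ with $d(z)\ge0$,
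$$\Xi=\sup_z\Big(|D-1|+\|EYU\|+\ell^{1/2}\|EYU\|_{2\to\infty}+\ell\,\|F_sYU\|\Big).$$

**Lemma 4.2.** *If $\tau\le c$, then $\mathbb E\,\Xi\le C\tau$ and $\mathbb E\sup_z|D-1-D_1|\le C\tau^2$.*

*Proof.* Let $u$ be a column of $U$. Let $f^{\mathsf T}$ be a row of $E$ or of $\ell^{1/2}F_s$, so that $\|f\|_\infty\le C$. Each of the quantities
$$D_k,\qquad EY_ku,\qquad\ell^{1/2}f^{\mathsf T}Y_ku$$
has the form $R=\sum_{|\pi|=k}W^\pi r_\pi$, with coefficients in a Hilbert space. It suffices to prove that
$$\mathbb E\sup_{z,u,f}\|R\|\le(C\tau)^k,\qquad1\le k\le N.\tag{4.5}$$

*Step 1: an envelope independent of $z$.* Put $h(x)=1+\sqrt Ne^{-c_0x}$, so that $\|h\|^2\le CN$. By (2.4), $\lambda^{1/2}|u(x)|\le Ch(x)$. The columns of $E$ have norm $O(\lambda^{1/2})$. Since the entries of $E$ are bounded, Hadamard's inequality bounds its minors of order at most $k$ by $C^kk^{k/2}$. So (4.3) gives, in all three cases,
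$$\|r_\pi\|\le\bar r_\pi:=C^kk^{k/2}\sum_{a\le k}h(j_a),\qquad\delta^{2k}\sum_{|\pi|=k}\bar r_\pi^{\,2}\le\frac{C^kk^k}{k!}(N\delta)^{2k}\le(C\sigma)^{2k}.$$

*Step 2: discretization.* For fixed $d$, the matrix $T_n$ is affine in $z$, and $\|T_n^{-1}\|\le CN$. By the resolvent identity, $T_n^{-1}$ is $CN^2$-Lipschitz on $\{z\in\mathcal G:d(z)=d\}$. Each $r_\pi$ is then an $N^{Ck}$-Lipschitz function of $(z,\Lambda,\ell^{1/2})$. This parameter ranges over a set of diameter $O(N)$ in a space of fixed dimension.

Hence there is a set $\mathcal N$ of at most $N^{Ck}$ triples $(z,u,f)$ that approximates all the coefficients of any triple to within $N^{-k}$. Replacing the supremum in (4.5) by the maximum over $\mathcal N$ costs at most $N^{-k}\sum_\pi\mathbb E|W^\pi|\le\sigma^k$.

*Step 3: symmetrization.* Let $W'$ be an independent copy of $W$, and let $\widetilde W=W-W'$. Since $W^\pi=\mathbb E[\widetilde W^\pi\mid W]$, Jensen's inequality allows us to replace $W$ by $\widetilde W$. The law of $\widetilde W$ does not change if its entries are multiplied by independent random signs.

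Bonami's inequality [Bo] states that, for $q\ge2$, the $L^q$ norm of a Hilbert space valued polynomial of degree $k$ in random signs is at most $(q-1)^{k/2}$ times its $L^2$ norm. Applying it conditionally on $\widetilde W$ gives
$$\mathbb E\max_{\mathcal N}\|R\|\le|\mathcal N|^{1/q}q^{k/2}\;\mathbb E\Big(\sum_\pi|\widetilde W^\pi|^2\bar r_\pi^{\,2}\Big)^{1/2}\le|\mathcal N|^{1/q}q^{k/2}(C\sigma)^k.$$
The choice $q=\log N$ proves (4.5). ∎

### 4.3. Anti-concentration

**Lemma 4.3.** *Let Assumption 1.2 hold. Suppose that $z=z_N\to z_*\in\Gamma\setminus(\mathcal B\cup\{a_0\})$, and that $d(z_N)>0$ is constant. Then $G=FQU$ is tight. Every limit law of $G$ gives mass zero to the zero set of every nonzero polynomial in the entries.*

*Proof.* Tightness follows from $\mathbb E\|G\|_{\rm HS}^2\le C$. Fix $m$, and partition $[0,N)$ into the sets $I_a=\{x:\lfloor x/r\rfloor\equiv a\bmod m\}$.

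*Step 1.* We claim that $\|U\alpha\|_{\ell^2(I_a)}\ge c_m|\alpha|$ for large $N$. If not, then along a subsequence $A_f$ converges, $\alpha$ converges to a unit vector, and $\|u_\alpha\|_{\ell^2(I_a)}\to0$.

The slow vectors, if there are any, tend to zero entrywise. So the limit $h/A_f$ of the fast part has $r$ consecutive zero coefficients arbitrarily far out. By the recurrence that these coefficients satisfy, $h/A_f$ is a polynomial.

Since $z_*\ne a_0$, the constant term of $p-z_*$ is nonzero. Then (1.1) forces $\deg A\ge d$ in the limit, so $\deg h<\deg A_f$. Hence $h=0$ and $\alpha_f\to0$. But by (2.1), the slow part has mass at least $c|\alpha_s|^2/m$ on $I_a$. This is a contradiction.

*Step 2.* Split the rows of $Q$ according to the reversed sets $N-1-I_a$. This writes $G=\sum_aG_a$ with independent terms. Let $\varphi$ be a linear functional of norm one. By Step 1, Lemma 2.2(ii) and $F=U^{\mathsf T}J$, we have $\varphi(G_a)=\sum c_{xy}Q_{xy}$ with $s^2:=\sum|c_{xy}|^2\ge c_m'$.

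Let $\chi_a$ be the difference of two independent copies of $\varphi(G_a)$. Then $\mathbb E|\chi_a|^2\le2s^2$. Khintchine's and Jensen's inequalities give
$$\mathbb E|\chi_a|\ge c\,\mathbb E\Big(\sum|c_{xy}|^2|Q_{xy}-Q'_{xy}|^2\Big)^{1/2}\ge c\,c_Q\,s.$$
By the Paley–Zygmund inequality, $\mathbb P(|\chi_a|\ge c_m'')\ge c$, where $c$ does not depend on $m$.

Pass to a joint limit in law of the $G_a$. The limits are independent, and $\mathbb P(\chi_a\ne0)\ge c$ for every $\varphi\ne0$. By Erdős' lemma [Er], a sum of $j$ nonzero complex numbers with random signs vanishes with probability $O(j^{-1/2})$. Since the $\chi_a$ are symmetric, a sum of $j$ of them also vanishes with probability $O(j^{-1/2})$. So a sum of $j$ of the limiting $G_a$ lies in any given affine hyperplane with probability $O(j^{-1/4})$.

*Step 3.* Let the given polynomial have degree $k$. Group the limiting terms into independent sums $X_1,\dots,X_k$, each with at least $\lfloor m/k\rfloor$ terms. Each $X_j$ gives mass at most $\epsilon=O((m/k)^{-1/4})$ to every affine hyperplane.

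Let $\epsilon_j$ be the supremum of $\mathbb P(f(X_1+\dots+X_j)=0)$ over nonzero polynomials $f$ of degree at most $j$, so that $\epsilon_0=0$. Let $f$ be such a polynomial, not constant, and let $X_j'$ be an independent copy of $X_j$. The polynomial $f(\cdot+X_j)-f(\cdot+X_j')$ has degree at most $j-1$. It is nonzero unless $X_j-X_j'$ lies in a proper subspace, namely the set of directions in which the top homogeneous part of $f$ is constant.

The Cauchy–Schwarz inequality therefore gives $\epsilon_j^2\le\epsilon+\epsilon_{j-1}$. Letting $m\to\infty$ completes the proof. ∎

## 5. Location of the bulk of the eigenvalues

In this section Assumption 1.2 holds, $\sigma=O(1)$ and $\log(1/\delta)=o(N)$. Let $\vartheta_N\to\vartheta_*$, where $z_*=p(e^{i\vartheta_*})\notin\mathcal B\cup\{a_0\}$ and $d=d(z_*)>0$. For a scale $M\to\infty$ with $M=o(N)$, we use the local coordinate
$$\zeta(w)=e^{i\vartheta_N+wM/N},\qquad z(w)=p(\zeta(w)).\tag{5.1}$$
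Let $w$ be bounded. If $\operatorname{Re}w\le0$, we are in the slow case, with winding number $d$ and $\kappa=M|\operatorname{Re}w|/N$. If $\operatorname{Re}w>0$, the winding number is $d-g$ and all basis vectors are fast. Let $\mu_N$ be the counting measure of the zeros of $w\mapsto\det(P^\delta-z(w))$.

**Proposition 5.1.** *Suppose that $M^{-1}\log(1/\sigma)\to\rho\in\{0,1\}$. Then $M^{-1}\mu_N$ converges vaguely, in probability, to $g/2\pi$ times the length measure on the line $\operatorname{Re}w=-\rho$.*

*Proof.* The factors $\mathsf c$, $A_f$ and $B$ for $\operatorname{Re}w\le0$ continue holomorphically across the imaginary axis. Write $\mathsf c_*$ for the continuation of $\mathsf c$. For $\operatorname{Re}w>0$, the constant in (1.1) is $-\zeta(w)^g\mathsf c_*$. Consider the holomorphic function
$$\Phi(w)=\mathsf c_*^{-N}\delta^{g-d}\det(P^\delta-z(w)).$$
By (2.9),
$$|\Phi(w)|\asymp\delta^{g-d}|\Psi(Z)|\times\begin{cases}\ell^g,&\operatorname{Re}w\le0,\\e^{gM\operatorname{Re}w},&\operatorname{Re}w>0.\end{cases}\tag{5.2}$$

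*Step 1: an upper bound.* Let $\Delta$ be the diagonal matrix with fast entries $\delta$ and slow entries $C_1/\ell$. For large $C_1$, Lemma 2.2(iii) gives $\|\Delta^{-1}Z\|\le1/2$. For real $t$, the matrix $Z'=Z+e^{it}\Delta$ then satisfies $|\det Z'|\le C\det\Delta$ and $\|Z'^{-1}\|\le C/\delta$.

By Lemma 2.1(i), the matrix $V=E-UZ'^{-1}F$ has $\delta s_j(V)\le C/j$. The right side of (4.2) is therefore at most $\int_0^\infty e^{-t+C\sqrt t}\,dt<\infty$. By (2.8), $\|\Psi(Z')\|_{L^2}\le C\det\Delta$. Since $\Psi(Z)$ is the average of $\Psi(Z')$ over $t\in[0,2\pi]$, the same bound holds for $\Psi(Z)$.

Now (5.2) gives $\|\Phi(w)\|_{L^2}\le Ce^{gM|w|}$. By the submean inequality and Markov's inequality, on each compact set $M^{-1}\log|\Phi|$ is bounded above by a constant, with probability tending to one.

*Step 2: the pointwise limit.* Fix $w$ with $\operatorname{Re}w\notin\{0,-\rho\}$. Then $\theta=O(\sigma/\sqrt M)\to0$, and Lemma 4.1 gives
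$$\Psi(Z)=(1+o_P(1))\det\big(Z-\delta(G+o_P(1))\big).$$
The entries of $Z/\delta$ with a fast index tend to zero. If $\operatorname{Re}w<0$, the singular values of $Z_{ss}/\delta$ are $e^{M(\operatorname{Re}w+\rho+o(1))}$. By Lemma 4.3, both $|\det G|$ and $|\det G_{ff}|$ are $e^{O_P(1)}$. Thus, up to a factor $e^{O_P(1)}$,
$$|\Psi(Z)|=\begin{cases}\delta^d,&\operatorname{Re}w<-\rho,\\\delta^{d-g}|\det Z_{ss}|,&-\rho<\operatorname{Re}w<0,\\\delta^{d-g},&\operatorname{Re}w>0.\end{cases}$$
Inserting this in (5.2), we find that
$$M^{-1}\log|\Phi(w)|\to g\max\{\operatorname{Re}w,-\rho\}\quad\text{in probability}.\tag{5.3}$$

*Step 3: conclusion.* By Fubini's theorem, every subsequence has a further subsequence along which, almost surely, the bounds of Step 1 hold eventually and (5.3) holds for almost every $w$.

A sequence of subharmonic functions that is locally uniformly bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ [Hö, Theorem 4.1.9]. So along our subsequence, (5.3) holds almost surely in $L^1_{\rm loc}$. Taking the Laplacian and dividing by $2\pi$ proves the proposition. ∎

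Define the window
$$\mathcal W=\{w:\ |\operatorname{Re}w+\rho|<1/2,\ 0\le\operatorname{Im}w<1\}.$$

**Lemma 5.2.** *In the setting of Proposition 5.1, consider a property of eigenpairs. Suppose that, for every sequence $\vartheta_N$ as above, for $p$ and for its reversal, only $o_P(M)$ eigenvalues in $z(\mathcal W)$ have a unit eigenvector violating it. Then the property is typical. Moreover, the expected proportion of eigenvalues in $\mathcal B^\varepsilon$ vanishes as $N\to\infty$ and then $\varepsilon\to0$.*

*Proof.* Only finitely many angles in $[0,2\pi/g)$ are mapped into $\mathcal B\cup\{a_0\}$. Remove open intervals around them of total length $\epsilon'$, and pack the rest with intervals of length $M/N$. This gives at least $(2\pi/g-2\epsilon')N/M$ windows. They are disjoint, by the uniqueness of $\zeta^g$ in Section 2.1.

By Proposition 5.1, each window contains at least $(g/2\pi-\epsilon')M$ eigenvalues that do not violate the property, with probability $1-o(1)$. This is uniform over the windows, because the sequence $\vartheta_N$ was arbitrary. The expected number of such eigenvalues is therefore at least $(1-C\epsilon')N$. They lie outside $\mathcal B^\varepsilon$ if $\varepsilon$ is small in terms of $\epsilon'$. Since there are $N$ eigenvalues in all, both claims follow. ∎

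## 6. Proofs of the main results

### 6.1. Proof of Theorem 1.4

We may assume that $\tau\le c$, since otherwise the claim is empty. We may also assume that $\eta\ge e^{-c_0N/2}$. By Lemma 4.2, the event
$$\{\Xi\le\eta,\ \|W\|_{\rm HS}\le1\}$$
has probability at least $1-C\tau/\eta$. We work on its intersection with the corresponding event for the reversed matrix.

Let $(z,v)$ be an eigenpair with $z\notin\mathcal B^\varepsilon$. Then $z\in\mathcal G$ and $|D|\ge1/2$, and (2.6) reads $v=U\alpha-EXU\alpha$. In particular $d\ne0$. By Lemma 2.2(ii) we have $|\alpha|\asymp1$, and so
$$\|v-U\alpha\|\le C\eta,\qquad\|v-U\alpha\|_\infty\le C\eta\,\ell^{-1/2}.\tag{6.1}$$

We claim that
$$|\alpha_s|e^{-\kappa N}\le C\eta.\tag{6.2}$$
This is immediate if $\kappa>c_0/2$. Otherwise, the slow rows of (2.7) give $|Z_{ss}\alpha_s|\le C\eta/\ell+Ce^{-c_0N}$, and Lemma 2.2(iii) applies.

By (6.2),
$$|\alpha_s|e^{-\kappa x}=|\alpha_s|^{1-x/N}\big(|\alpha_s|e^{-\kappa N}\big)^{x/N}\le C\eta^{x/N}.$$
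Together with (2.4) and (6.1), this gives
$$\|v\|_{\ell^2([x,N))}\le C\big(e^{-c_0x}+|\alpha_s|e^{-\kappa x}+\eta\big)\le C\eta^{x/N},$$
which is part 1.

By (2.5) and (6.2), the bounds (6.1) remain true with $u_\alpha$ in place of $U\alpha$. Interpolation between them gives part 2.

Finally let $d=g$. Part 2 and Lemma 2.2(ii) give the estimate on $\|v\|_q$. Either $\kappa=c_0$ or $\alpha=\alpha_s$, and in both cases $e^{-\kappa N}\le C\eta$. This gives the bound on $\ell$. ∎

### 6.2. Proof of Theorem 1.5

*Step 1: all eigenvectors in a window.* We use the coordinate (5.1), at first with any scale $M\to\infty$, $M=o(N)$. Let $K$ be a compact subset of $\{\operatorname{Re}w<0\}$.

Normalize the slow vectors by $\sqrt{2M/N}$ in place of $\ell^{-1/2}$. On compact sets this changes them by bounded factors, and it makes $E,U,F,Z$ holomorphic in $w$. The squared norms in Lemma 4.1 are then subharmonic, so the bounds of that lemma also hold for their suprema over $K$. Thus, uniformly on $K$,
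$$D=1+o_P(1),\quad\|EXU\|=o_P(1),\quad\|EXU\|_{2\to\infty}=O_P(\sigma N^{-1/2}),\quad FXU=\delta(G+o_P(1)).$$

In the same way, $G$ is tight as a random holomorphic function on the half-plane. Passing to a subsequence, we may assume that it converges in law to some $G^\infty$. The fast columns of $U$ vary by $o(1)$ over $K$, so $G^\infty_{ff}$ does not depend on $w$. By Lemma 4.3, it is almost surely invertible.

Consider any eigenpair with $z\in z(K)$. Equation (2.6) gives $|\alpha|\asymp1$ with probability tending to one, and $\|v-U\alpha\|_\infty=O_P(\sigma N^{-1/2})$. The fast and slow rows of (2.7) give, respectively,
$$G_{ff}\alpha_f+G_{fs}\alpha_s=o_P(1),\qquad|\alpha_s|e^{-\kappa N}=O_P(\sigma/M).\tag{6.3}$$
The first relation yields $1/|\alpha_s|=O_P(1)$. The second, with (2.5), yields $\|v-u_\alpha\|_\infty=O_P(\sigma N^{-1/2})$. Using (2.1), we obtain
$$v(x)=b(x)+\sqrt{2M/N}\,\beta(x)\zeta^x+O_P(\sigma N^{-1/2}),\qquad1/\|\beta\|_\infty=O_P(1).\tag{6.4}$$
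Here $|b(x)|\le Ce^{-c_0x}$, and $\beta$ is the $g$-periodic function with $\beta(j)=(\alpha_s)_j\zeta^{-j}/A_f(1/\zeta)$ for $0\le j<g$.

Formula (6.4) holds simultaneously for all eigenvalues in $z(K)$. It is an entrywise counterpart, at every scale $M$, of the lower bounds in part 2 of [BVZ, Theorem 1.6].

*Step 2: typical eigenvectors.* Take $M=L$, so that $\rho=1$, and take $K=\overline{\mathcal W}$. By Proposition 5.1, all but $o_P(M)$ of the eigenvalues in the window have $\operatorname{Re}w=-1+o(1)$. So (6.4) and Lemma 5.2 prove (1.3). If $d=g$, then Lemma 2.2(ii) gives $\|v\|_\infty\asymp\sqrt{L/N}$.

Now let $d>g$, so that $d-g\ge g$. By Lemma 4.3, a fixed $g\times g$ minor of $G^\infty_{fs}$ is almost surely not identically zero. It therefore has finitely many zeros in $K$. The limit measure in Proposition 5.1 has no atoms. Hence for every $\epsilon'>0$ there is $c'>0$ such that, with probability at least $1-\epsilon'$ for large $N$, we have $s_g(G_{fs})\ge c'$ at all but $\epsilon'M$ of the eigenvalues in the window.

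At those eigenvalues, (6.3) gives $1/|\alpha_f|=O_P(1)$. The first $d$ coordinates of $v$ have norm at least $c|\alpha_f|-o_P(1)$. So $\|v\|_\infty\ge1/\omega$ for all but $o_P(M)$ eigenvalues in the window, and Lemma 5.2 applies again. ∎

### 6.3. Proof of Theorem 1.6

Take $M=\min\{\log N,\sqrt\omega\}$, so that $\rho=0$. The parameter $\theta$ need no longer be small at an eigenvalue. We therefore use the Grushin problem at the single deterministic point $z_1=z(-1)$, where $\ell=N/M$ and $\theta=O(M^{-1/2})$.

Write $\widetilde E=E-EXE$. The columns of $U_f$ are bounded in $\ell^1$, so $\|EU_f\|_{\rm HS}\le C\sqrt\ell$. Lemmas 2.1 and 4.1 give
$$\|\widetilde E\|=O_P(N/\sqrt M),\qquad\|\widetilde E\|_{2\to\infty}+\|\widetilde EU_f\|=O_P(\sqrt\ell),$$
$$\|EXU\|+\|FXE\|=O_P(\theta),\qquad\|EXU\|_{2\to\infty}=O_P(N^{-1/2}),\qquad\|FXEU_f\|=O_P(\delta\sqrt\ell).$$

Let $(z,v)$ be any eigenpair with $z\in z(\mathcal W)$. We apply (2.6) with $f=(z-z_1)v$, where $|z-z_1|\le CM/N$. It gives $|\alpha|=O_P(\sqrt M)$. Put
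$$b=U_f\alpha_f,\qquad y=v-b=U_s\alpha_s-EXU\alpha+\widetilde Ef.\tag{6.5}$$
The bounds above give $\|y\|_\infty=O_P(M/\sqrt N)$. The first $d$ coordinates of $b$ have norm $\asymp|\alpha_f|$. Hence, with probability tending to one, $|\alpha_f|\le C$ and $|b(x)|\le Ce^{-c_0x}$. If $d=g$, then $b=0$ and $\|y\|=1$.

Now let $d>g$, and suppose that some such eigenpair has $\|y\|\le1/M$. Then $|\alpha_f|\asymp1$, and
$$\|\widetilde Ef\|\le\frac{CM}N\big(\|\widetilde E\|\,\|y\|+\|\widetilde EU_f\|\big)=o_P(1).$$
By (6.5), $\alpha_s=o_P(1)$. The rows of $F_f$ decay exponentially away from the right end, so $|F_fv|\le C\|y\|_\infty+CNe^{-c_0N}$. Consequently
$$|(F_f-F_fXE)f|\le\frac MN\,O_P\Big(\frac M{\sqrt N}+\frac\theta M+\delta\sqrt\ell\Big)=o_P(\delta).$$
The fast rows of (2.7) now give $G_{ff}\alpha_f=o_P(1)$. By Lemma 4.3, this has probability $o(1)$.

So with probability tending to one, every eigenpair in the window has the asserted properties. Lemma 5.2 completes the proof. ∎

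### 6.4. Proof of Proposition 1.7

*(a)* We may assume that $\tau$ is small. For $|z|>1$ we have $d=0$, and $D(z)=z^{-N}\det(z-P^\delta)$ is a polynomial of degree at most $N$ in $1/z$. Its linear part is
$$D_1(z)=-\sum_{k=0}^{N-1}z^{-k-1}\operatorname{tr}(WP_N^k).$$
The coefficients are independent complex Gaussians with variances $\delta^2(N-k)$.

So $N^{-1}D_1'$ is, in law, a sum of two independent Gaussian polynomials, one of which has $n'\asymp N$ consecutive i.i.d. coefficients of variance $c\sigma^2/N$. The values of that polynomial at the $n'$-th roots of unity are i.i.d. with variance $\asymp\sigma^2$. Conditioning on the other summand, we get $\max_{S^1}|D_1'|\ge2c_1\tau N$ with probability $1-o(1)$, for an absolute constant $c_1>0$.

By Lemma 4.2, with probability at least $1-C\tau$ we have on $S^1$
$$|D-1|\le1/2,\qquad|D-1-D_1|\le c_1\tau.$$
Bernstein's inequality then gives a point $z_0\in S^1$ with $|D'(z_0)|\ge c_1\tau N$. Apply the maximum principle to $D$ outside the unit disc and to $z^ND$ inside it. It shows that the entire function $f(w)=D(z_0e^{w/N})$ satisfies
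$$|f(w)|\le2e^{|w|},\qquad|f-1|\le1/2\ \text{ on }\{\operatorname{Re}w\ge0\},\qquad|f'(0)|\ge c_1\tau.$$

These three conditions define a compact family of entire functions. A member without zeros would equal $e^{aw+b}$, by Hadamard's theorem. The second condition would force $a=0$, contradicting the third. By compactness and Hurwitz's theorem, every member has a zero in a fixed disc $|w|\le R_\tau$.

So $P^\delta$ has an eigenvalue with $\ell\ge c_\tau N$. Part 3 of Theorem 1.4, with $\eta=c$, gives the claim.

*(b)* We work in a window of Section 6.2 with $M=L$. If $d=1$, then $m(v)=1-o_P(1)$. So let $d\ge2$.

For fixed $w$, the law of the $(d-1)\times N$ matrix $F_fQ$ is invariant under right multiplication by unitary matrices. Its kernel in the $d$-dimensional range of $U$ is therefore a uniformly distributed line. Let $m_N(w)$ be the squared distance from a unit vector on this line to the range of $U_f$. Then $m_N(w)$ has the law of $\mathsf m_d$.

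This line is spanned by $U\alpha$ with $\alpha=(-G_{ff}^{-1}G_{fs},1)$. So $m_N$ is tight as a random continuous function on $\overline{\mathcal W}$. Asymptotically, the fast columns of $U$ are carried by $[0,\sqrt{N/L})$ and the slow column by its complement. Hence (6.3) gives $m(v)=m_N(w)+o_P(1)$ at every eigenvalue in the window. By Proposition 5.1,
$$\frac1M\sum_{z\in z(\mathcal W)}\varphi(m(v))=\frac1{2\pi}\int_0^1\varphi\big(m_N(-1+it)\big)\,dt+o_P(1).$$
For $0\le\varphi\le1$, the expectation of the left side is therefore at least $\mathbb E\varphi(\mathsf m_d)/2\pi-o(1)$. Summing over windows as in Lemma 5.2 gives the lower bound in (b). Applying it to $1-\varphi$ gives the upper bound.

*(c)* Choose $z_*$ with $d\ge2$, and use Step 1 of Section 6.2 with $M=N^\nu$. Now $Z/\delta\to0$ locally uniformly. The eigenvalues are thus the zeros of $\det(G+o_P(1))$, where the error term is holomorphic.

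The Gaussian function $G$ has covariance
$$\mathbb E\,G_{ij}(w)\overline{G_{kl}(w')}=\langle U_i(w),U_k(w')\rangle\,\langle U_j(w),U_l(w')\rangle .$$
The inner product of a fast column with the slow column tends to zero. By (2.1), the inner product of the slow columns at $w$ and $w'$ tends to a positive multiple of $-1/(w+\overline{w'})$.

It follows that the four blocks of $G^\infty$ are independent. The block $G^\infty_{ff}$ is a nondegenerate Gaussian matrix. The Cameron–Martin spaces of the other blocks are Hardy or Bergman spaces of the half-plane, and these are dense in the holomorphic functions for locally uniform convergence.

So with probability bounded below, $G$ is as close as we wish, on the disc $|w+1|\le1/2$, to the function with blocks
$$G_{ff}=I,\qquad G_{fs}=(1,0,\dots,0)^{\mathsf T},\qquad G_{sf}=0,\qquad G_{ss}=w+1.$$
By Rouché's theorem there is then an eigenvalue in this disc, and its distance from $\Gamma$ is $\asymp N^{\nu-1}$. By (6.3) its eigenvector has $|\alpha_f|\asymp1$, and hence $\|v\|_\infty\ge c$. ∎
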